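# Degree-power Hajnal–Szemerédi theorem for cliques of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Hu, Liu and Zhang determined, up to an additive $O(n)$ term, the maximum number of edges in an $n$-vertex graph without $k+1$ vertex-disjoint copies of $K_4$. We extend their theorem from the sum of the degrees to the sum of their $p$-th powers, for every real $p\ge1$ and every clique $K_r$. The result is exact for large $n$ and covers the whole range of $k$: the maximum is attained in one of $r$ explicit classes of graphs, and for $p>1$ these classes contain all extremal graphs. The same classes maximize the number of stars of any fixed size and, more generally, every fixed smooth, strictly increasing convex function of the normalized degrees.

## 1 Introduction

### 1.1 Motivation and main results

The **$K_r$-matching number** $\nu(K_r,G)$ is the largest number of vertex-disjoint copies of $K_r$ in a graph $G$. The Hajnal–Szemerédi Theorem [10] determines how large the minimum degree of an $n$-vertex graph with $\nu(K_r,G)\le k$ can be. The largest number of edges in such a graph is denoted by $\mathrm{ex}(n,(k+1)K_r)$.

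This number was found by Erdős–Gallai [8] for $r=2$, and by Allen–Böttcher–Hladký–Piguet [2] for $r=3$ and large $n$. For general $r$, Moon [16] treated small $k$ and Akiyama–Frankl [3] treated $k=n/r-1$. Our starting point is the following result.

**Theorem 1.1** (Hou–Hu–Liu–Zhang [13]). *For $n\ge4k\ge0$, we have $\mathrm{ex}(n,(k+1)K_4)=\Xi(n,k)+O(n)$, where $\Xi$ is an explicit function consisting of five quadratic pieces.*

The number of edges records only the first moment of the degree sequence. For $k=0$ much more is known: by a theorem of Erdős [7], the degree sequence of a $K_r$-free graph is dominated by that of a complete $(r-1)$-partite graph. Caro–Yuster [5] initiated the study of Turán problems for
$$e_p(G):=\sum_{v\in V(G)}d_G(v)^p.$$
We solve this problem for disjoint cliques. The family $\mathcal E(n,k,r)$ below is defined in Section 1.2.

**Theorem 1.2.** *Let $r\ge2$ be an integer and $p\ge1$ a real number. Suppose that $n\ge n_0(r,p)$ and $0\le k\le n/r-1$. Then*
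$$\max\{e_p(G)\colon v(G)=n,\ \nu(K_r,G)\le k\}=\max\{e_p(E)\colon E\in\mathcal E(n,k,r)\}.$$
*If $p>1$, then every extremal graph belongs to $\mathcal E(n,k,r)$.*

We prove a more general statement. Call a sequence $f=(f_n)$ of nondecreasing convex functions $f_n\colon\{0,\dots,n\}\to\mathbb R$ **admissible** if there is a continuously differentiable, convex, strictly increasing $\varphi\colon[0,1]\to\mathbb R$ with $f_n(0)=\varphi(0)=0$ and
$$\max_{0\le d<n}\big|n\big(f_n(d+1)-f_n(d)\big)-\varphi'(d/n)\big|\to0.$$
For an $n$-vertex graph $G$, let $f(G):=\sum_v f_n(d_G(v))$. An **$i$-barrier** in $G$ is a vertex set containing at least $i$ vertices of every copy of $K_r$. An $i$-barrier of size $i(k+1)-1$ certifies that $\nu(K_r,G)\le k$.

**Theorem 1.3.** *Let $r\ge2$ and let $f$ be admissible. Suppose that $n\ge n_0(r,f)$ and $0\le k\le n/r-1$. Let $G$ maximize $f(G)$ among $n$-vertex graphs with $\nu(K_r,G)\le k$. The following statements hold.*

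1. *For some $i\in[r]$, the graph $G$ has an $i$-barrier of size $i(k+1)-1$.*
2. *$f(G)=f(E)$ for some simple member $E$ of $\mathcal E(n,k,r)$ (see Section 1.2).*
3. *If $f_n$ is strictly increasing and strictly convex, then $G\in\mathcal E(n,k,r)$.*

Theorem 1.2 is the case $f_n(d)=(d/n)^p$. For $p=1$, optimizing the part sizes gives the following.

**Corollary 1.4.** *Fix $r\ge2$, let $0\le k\le n/r-1$, and put $\theta:=k/n$ and $\zeta:=1-r\theta$. Then $\mathrm{ex}(n,(k+1)K_r)=(1-q)n^2/2+O(n)$, where $q$ is the least of*
$$\frac{(1-i\theta)^2}{r-i}\ \ (i\in[r-1]),\qquad \frac1{r-1}-4\theta^2\ \ \Big(\text{if }2\theta\le\tfrac1{r-1}\Big),\qquad 2\zeta-(r-1)\zeta^2\ \ \Big(\text{if }\zeta\le\tfrac1{r-1}\Big).$$

**Remarks.**

1. For $r=4$, Corollary 1.4 is Theorem 1.1. For $r\ge5$, it is the formula predicted in [13, Conjecture 8.1].
2. For an integer $p\ge1$, the sequence $f_n(d)=p!\binom dp/n^p$ is admissible. So Theorem 1.3 also gives the maximum number of copies of $K_{1,p}$.
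3. The best part sizes depend on $p$. Even for $k=0$, the balanced Turán graph is not optimal when $r\ge3$ and $p$ is large [4].

**Other related work**: For $r=2$, the maximum number of stars was determined by Wang [18]. Edge conditions for bipartite tilings are studied in [6, 9]. For exact Turán numbers of a small number of disjoint cliques, see [14] and its references.

### 1.2 Extremal constructions

Write $K[V_1,\dots,V_t]$ for the edge set of the complete multipartite graph with parts $V_1,\dots,V_t$. For $i\in[r]$, the class $\mathcal E_i(n,k,r)$ consists of the following $n$-vertex graphs.

- The vertex set is partitioned into possibly empty sets $X$, $Y_1,\dots,Y_{i-1}$, $Z_1,\dots,Z_{i-1}$, $T_1,\dots,T_{r-i}$. With $Y:=\bigcup Y_m$ and $T:=\bigcup T_m$, we require $|X\cup Y|=i(k+1)-1$.
- The edge set is
$$\binom X2\cup K[X,Y\cup T]\cup K[Y_1\cup Z_1,\dots,Y_{i-1}\cup Z_{i-1},T_1,\dots,T_{r-i}].$$

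Every $K_r$ meets $X$, so it avoids $\bigcup Z_m$. It also has at most $r-i$ vertices in $T$. Hence $X\cup Y$ is an $i$-barrier.

Let $\mathcal E(n,k,r):=\bigcup_{i\in[r]}\mathcal E_i(n,k,r)$. A member is **simple** if $i=1$ or $Y_1=Z_2=\dots=Z_{i-1}=\emptyset$. For each $i$, the simple members depend on $r-2$ free parameters.

### 1.3 Setup

Fix $r$, $f$ and $\varphi$. A **graphon** is a symmetric measurable function $W\colon\Omega^2\to[0,1]$ on a standard probability space $(\Omega,\omega)$. We write $|A|:=\omega(A)$ and ignore null sets. Let
$$d(v):=\int W(u,v)\,d\omega(u)\quad\text{and}\quad\Phi(W):=\int\varphi(d(v))\,d\omega(v).$$

An **$m$-clique** is an $m$-tuple of points on whose pairs $W$ is positive. A **cover** is a bounded measurable function $c\colon\Omega\to[0,\infty)$ such that $c(K):=\sum_{v\in K}c(v)\ge1$ for almost every $r$-clique $K$. We call $c(v)$ the **cost** of $v$ and $\int c$ the **size** of $c$. A graphon is **$\theta$-optimal** if it maximizes $\Phi$ among graphons having a cover of size at most $\theta$.

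A **pattern** is a finite graph, loops allowed, with positive vertex weights summing to $1$. We identify it with the corresponding step graphon. Thus a clique in a pattern may repeat a vertex only if that vertex has a loop.

**Outline of the proof**: We use the graphon covers of Hladký–Hu–Piguet [12], who applied them to minimum degree problems in [11]. By perturbing the measure $\omega$, in the spirit of Zykov symmetrization [19], we show that every optimal graphon is a pattern with a cover taking values in $\{0,1/i\}$. The stability method of Simonovits [17], suggested for the edge problem in [13], then turns this cover into an exact barrier. Graphs with a barrier are handled by discrete symmetrization.

**Organization of the paper**: Section 2 collects our tools. Sections 3 and 4 describe the optimal graphons, and Section 5 treats graphs with a barrier. The main results are proved in Section 6. Section 7 discusses their limits.

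## 2 Preliminaries

**Theorem 2.1** (Hajnal–Szemerédi [10]). *A graph on $im$ vertices whose complement has maximum degree less than $m$ contains $m$ vertex-disjoint copies of $K_i$.*

We use the following standard facts on graph limits (see [15]).

- Every sequence of graphs of growing order has a subsequence converging to a graphon.
- $W$-random graphs converge to $W$ almost surely.
- If $G_n\to W$, then the normalized degree distributions converge, so $f(G_n)/v(G_n)\to\Phi(W)$.
- If $G_n$ converges to a pattern $R$, then $G_n$ differs in $o(v(G_n)^2)$ pairs from a blow-up of $R$ with asymptotically the given weights. Here looped vertices are blown up into cliques.

The next statement combines lower semicontinuity of the tiling number, duality, and the existence of a minimum cover.

**Theorem 2.2** (Hladký–Hu–Piguet [12]). *If $G_n\to W$ and $\nu(K_r,G_n)\le(\theta+o(1))v(G_n)$, then $W$ has a cover of size at most $\theta$.*

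A pattern with a cover $c$ is **ordered** if distinct non-adjacent vertices have different costs, and no vertex has both a cheaper and a costlier non-neighbor. In this case, let $\mathcal Z$ be the set of vertices with a costlier non-neighbor, $\mathcal X$ the set of those with a cheaper non-neighbor, and $\mathcal Y$ the set of remaining vertices. Each of
$$P_0:=\mathcal Y\cup\mathcal Z\quad\text{and}\quad P_1:=\mathcal Y\cup\mathcal X$$
consists of pairwise adjacent vertices.

For $z\in\mathcal Z$, let $F(z)$ be the set of its non-neighbors in $\mathcal X$. For $b\in F(z)$, a **witness** for $(z,b)$ is an $(r-2)$-clique $K$ in $N(z)\cap N(b)$ with $c(K)+c(z)+c(b)<1$.

**Lemma 2.3.** *Suppose that every pair $(z,b)$ with $b\in F(z)$ in an ordered pattern has a witness. The following statements hold.*

1. *$F(z')\not\subseteq F(z)$ for distinct $z,z'\in\mathcal Z$.*
2. *Let $\mathcal Z=\{z_1,\dots,z_\ell\}$ with $\ell\ge2$. Suppose that $F(z)\setminus F(z')$ is a single loopless vertex for all distinct $z,z'$. Then there are a set $C$ and distinct loopless vertices $y_1,\dots,y_\ell\notin C$ with $F(z_m)=C\cup\{y_m\}$ for all $m$.*

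*Proof of Lemma 2.3.* Suppose that $F(z')\subseteq F(z)$. Take $b\in F(z')$ and a witness $K$ for $(z,b)$. Then $K$ avoids $z$, $z'$ and $F(z)$. So $K\cup\{z,z'\}$ is an $r$-clique. Its cost is less than $1$ because $c(z')<c(b)$, a contradiction.

For (2), sets that pairwise differ by one exchange either have the stated form, or each omit one element of their union. So we may assume that $\ell\ge3$ and $F(z_m)=\mathcal X\setminus\{y_m\}$ for distinct loopless $y_m$. A witness $K$ for $(z_1,y_2)$ lies in $\mathcal Y\cup\{y_1,z_2\}$ and does not contain both $y_1$ and $z_2$. In $K\cup\{z_1,y_2\}$, replace $y_2$ by $z_3$, and replace $y_1$, if present, by $z_2$. This gives an $r$-clique in $P_0$ of cost less than $1$, a contradiction. ∎

When $\ell=1$, we put $C:=F(z_1)$ and there are no vertices $y_m$. In both cases,
$$N(z_1)\cap N(b)=\mathcal Y\cup\{y_2,\dots,y_\ell\}\quad\text{for every }b\in C.\tag{1}$$

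## 3 Local estimation I: perturbations

Let $W$ be $\theta$-optimal, and let $c$ be any cover of size at most $\theta$. Since $\varphi$ is strictly increasing,
$$\text{if }W'\ge W\text{ has a cover of size at most }\theta,\text{ then }W'=W.\tag{2}$$
In particular, $W$ is $\{0,1\}$-valued. Let $N(v)$ be the neighborhood of $v$, and let $M(v)$ be its complement. In a pattern, $v\in M(v)$ exactly when $v$ is loopless.

Put $\psi(v):=\varphi'(d(v))$, which is positive whenever $d(v)>0$. For $A\subseteq\Omega$, define
$$D(A):=\varphi(|A|)+\int_A\psi\,d\omega,\qquad D(v):=D(N(v)).$$
Note that $D(A)$ is strictly increasing under inclusion. Let $\gamma(A)$ be the least $t\ge0$ such that $t+c(K)\ge1$ for almost every $(r-1)$-clique $K$ in $A$.

We may add to $\Omega$ a **new point** $*$ of measure zero with neighborhood $A$, with or without a loop. Its cost must satisfy the cover inequality on cliques that use $*$. Without a loop, this means $c(*)\ge\gamma(A)$. We set $D(*):=D(A)$ and $\psi(*):=\varphi'(|A|)$.

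A **perturbation** is a signed measure $\xi=a\delta_*+g\omega$ of total mass zero, where $a\ge0$ and $g$ is bounded. For small $t>0$, the measure $\omega+t\xi$ is a probability measure. By convexity of $\varphi$, the value of $\Phi$ under this measure satisfies
$$\int\varphi\big(d(v)+t\xi(N(v))\big)\,d(\omega+t\xi)\ \ge\ \Phi(W)+t\int D\,d\xi+t^2Q(\xi),\tag{3}$$
where
$$Q(\xi):=\int\psi(v)\,\xi(N(v))\,d\xi(v)=-\int\psi(v)\,\xi(M(v))\,d\xi(v).\tag{4}$$

**Lemma 3.1.** *Suppose that $0<\theta<1/r$. The following statements hold.*

1. *The cover $c$ has size $\theta$ and essential infimum $0$.*
2. *There are $\mu\in\mathbb R$ and $\lambda>0$ such that $D(v)=\mu+\lambda c(v)$ almost everywhere, and $D(A)\le\mu+\lambda\gamma(A)$ for all $A$.*
3. *$c$ is the only cover of $W$ of size at most $\theta$.*
4. *Let $\xi$ be a perturbation with $\int c\,d\xi=0$, whose new point, if any, satisfies $D(*)=\mu+\lambda c(*)$. Then $Q(\xi)\le0$.*

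*Proof of Lemma 3.1.* Every cover of the complete graphon has size at least $1/r$. So $W$ is not complete, and $\int D\,d\omega<D(\Omega)$. If $\int c<\theta$, then a new point with neighborhood $\Omega$ and cost $1$, together with $\xi=\delta_*-\omega$, contradicts optimality by (3). Thus every cover has size at least $\theta$. If $m:=\operatorname{ess\,inf}c>0$, then $(c-m)/(1-rm)$ is a cover of size less than $\theta$. This proves (1), and shows that $c$ is not constant.

Applying (3) to $\pm g\omega$ shows that $\int Dg=0$ whenever $\int g=\int cg=0$. Hence $D=\mu+\lambda c$ for some $\mu,\lambda$. For any new point we can choose $g$ so that $\xi=\delta_*+g\omega$ has mass zero and $\int c\,d\xi=0$. Then (3) gives $D(*)\le\mu+\lambda c(*)$. In particular, $\mu+\lambda\theta<D(\Omega)\le\mu+\lambda$, so $\lambda>0$. This proves (2).

By (1) and (2), two covers of size at most $\theta$ are increasing affine functions of each other, with the same mean and the same essential infimum. So they coincide. Finally, the perturbation in (4) has $\int D\,d\xi=0$, so inequality (3) and optimality give $Q(\xi)\le0$. ∎

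**Lemma 3.2.** *Suppose that $0<\theta<1/r$. The following statements hold for almost every $b\in\Omega$.*

1. *One of $M(b)\cap\{c<c(b)\}$ and $M(b)\cap\{c>c(b)\}$ is null.*
2. *The set $I(b):=M(b)\cap\{c=c(b)\}$ is independent.*

*Proof of Lemma 3.2.* Add a loopless new point with neighborhood $N(b)$ and cost $c(b)$. Let $\sigma$ be a probability measure on $M(b)$ with bounded density and $\int c\,d\sigma=c(b)$. By Lemma 3.1(4),
$$0\ge Q(\delta_*-\sigma)=\iint\psi(v)W(u,v)\,d\sigma(u)\,d\sigma(v).$$
So $\sigma$ is concentrated on an independent set. Taking $\sigma$ uniform on $I(b)$ proves (2).

If (1) fails, then we can choose $\sigma$ with positive density on all of $M(b)$. So $M(b)$ is independent. For almost every $u\in M(b)$ we then have $N(u)\subseteq N(b)$. Hence $D(u)\le D(b)$ and $c(u)\le c(b)$, a contradiction. ∎

By Lemma 3.2(2), we have $I(u)=I(b)$ for almost every $b$ and almost every $u\in I(b)$. So there are countably many disjoint sets of positive measure, called **classes**, such that two points are non-adjacent and of equal cost exactly when they lie in one class. We say that $W$ is **reduced** if, in each class, almost all points have the same neighborhood.

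## 4 Local estimation II: optimal graphons

Call a vertex **light** if its cost is zero, and **heavy** otherwise. In this section, we prove the following proposition.

**Proposition 4.1.** *Let $\theta\in[0,1/r]$. Every $\theta$-optimal graphon is a pattern $R$. Moreover, there are $i\in[r]$, a cover $c\colon V(R)\to\{0,1/i\}$ of size $\theta$, and reals $\mu$ and $\lambda>0$ such that the following statements hold.*

1. *Distinct heavy vertices are adjacent, and every loopless heavy vertex has weight less than $\theta$.*
2. *There are $r-i$ light vertices, each of weight greater than $\theta$ and adjacent to all other vertices.*
3. *$D(v)=\mu+\lambda c(v)$ for every vertex $v$. Also, $D(A)\le\mu+\lambda\gamma(A)$ for all $A\subseteq V(R)$, with strict inequality if $\gamma(A)>1/i$.*

In Sections 4.1 and 4.2, we assume that $0<\theta<1/r$ and that $W$ is $\theta$-optimal and reduced.

### 4.1 Reduction to a pattern

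**Lemma 4.2.** *$W$ is an ordered pattern in which the vertices of $\mathcal Z$ are loopless. If $P_0$ contains an $r$-clique, then $\mathcal Y$ contains a looped vertex that is costlier than every vertex of $\mathcal X$.*

*Proof of Lemma 4.2.* Let $B$ be the set of points with a positive measure of cheaper non-neighbors, and let $A:=\Omega\setminus B$. Each class lies in $A$ or in $B$. By Lemma 3.2(1), in almost every non-adjacent pair of unequal costs, the cheaper point lies in $A$ and the costlier one in $B$. Thus all non-edges inside $A$ or inside $B$ lie within classes, and each point of $A$ is adjacent to all cheaper points.

Let $\tau$ be the infimum of those $t$ for which $A\cap\{c\le t\}$ contains a positive measure of $r$-cliques, with $\tau=\infty$ if there is no such $t$. Then $A\cap\{c<\tau\}$ consists of $h\le r-1$ classes, of costs $c_1\le\dots\le c_h$.

Suppose that $\tau<\infty$, and put $c_{h+1}=\dots=c_r:=\tau$. For every $\eta>0$, the set $A$ contains a positive measure of $r$-cliques whose $m$-th point has cost in $[c_m,c_m+\eta]$ for each $m$.

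We claim that, for $s\le r$, almost every $s$-clique $K$ in $\{c<\tau\}$ satisfies
$$c(K)+(r-s)\tau\ge1.\tag{5}$$
List the costs in $K$ in increasing order and pad the list with copies of $\tau$, obtaining $u_1\le\dots\le u_r$. Let $m\le s$ be the largest index with $u_m<c_m$, or $m=0$ if there is none. The $m$ cheapest points of $K$ are adjacent to all costlier points of $A$. So they extend to $r$-cliques using points of $A$ with costs arbitrarily close to $c_{m+1},\dots,c_r$. Hence
$$1\le u_1+\dots+u_m+c_{m+1}+\dots+c_r\le u_1+\dots+u_r,$$
which is (5).

By (5), we may join $\{c\ge\tau\}$ to all of $\Omega$ and lower its cost to $\tau$, and still have a cover. By (2) and Lemma 3.1(3), this changes nothing. So $A$ consists of at most $r-1$ classes and, if $\tau<\infty$, a set of cost $\tau$ joined to everything. In the latter case, $c<\tau$ on $B$.

Partition $B$ into finitely many sets according to the neighborhood in $A$, and let $P$ be one of them. All points of $P$ have the same neighborhood outside $P$. Define $\tau_P$ for $P$ as we defined $\tau$ for $A$. Again, $P\cap\{c<\tau_P\}$ consists of at most $r-1$ classes.

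Turn $P\cap\{c\ge\tau_P\}$ into a clique of constant cost $\tau_P$. We still have a cover: the part of a new $r$-clique lying in $P$ can be replaced by an old clique in $P$, increasing its cost by an arbitrarily small amount. So again nothing changes. Thus $W$ is a pattern, with $\mathcal X=B$ and $P_0=A$, and the lemma follows. ∎

### 4.2 Structure of the pattern

**Lemma 4.3.** *Proposition 4.1 holds for $W$.*

*Proof of Lemma 4.3.* For convenience, split each looped vertex into two adjacent looped copies of half the weight.

Let $z\in\mathcal Z$ and $b\in F(z)$. Since $D(N(b)\cup\{z\})>D(b)$, Lemma 3.1(2) gives $\gamma(N(b)\cup\{z\})>c(b)$. So $N(b)\cup\{z\}$ contains an $(r-1)$-clique of cost less than $1-c(b)$. This clique must use the loopless vertex $z$. Hence $(z,b)$ has a witness, and Lemma 2.3 applies.

**Claim 4.4.** *For distinct $z,z'\in\mathcal Z$, the set $F(z)\setminus F(z')$ is a single loopless vertex. Also, $|F(z)|\ge2$ for every $z\in\mathcal Z$.*

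*Proof of Claim 4.4.* By Lemma 2.3(1), both differences of $F(z)$ and $F(z')$ are nonempty. Suppose that $b_1,b_2\in F(z)\setminus F(z')$ are distinct, and take $b'\in F(z')\setminus F(z)$. Let
$$\xi:=2\delta_z-\delta_{b_1}-\delta_{b_2}+t(\delta_{b'}-\delta_{z'}),$$
where $t>0$ is chosen so that $\int c\,d\xi=0$. Then
$$\xi(M(z))=\xi(M(z'))=0,\qquad \xi(M(b_1)),\,\xi(M(b_2))\ge1,\qquad \xi(M(b'))\le0.$$
By (4), $Q(\xi)\ge\psi(b_1)+\psi(b_2)>0$, contradicting Lemma 3.1(4). So the difference is a single vertex. It is loopless because looped vertices come in pairs.

If $F(z)=\{b\}$, then $b$ is loopless, and by Lemma 2.3(1) it lies in no other $F(z')$. So $N(z)=N(b)$, which gives $c(z)=c(b)$, a contradiction. ∎

Let $\ell:=|\mathcal Z|$. If $\ell\ge1$, then Lemma 2.3 provides $C$ and the vertices $y_m$, and $C\ne\emptyset$ by Claim 4.4.

Call an $r$-clique **tight** if its cost is $1$. A clique meeting $\mathcal Z$ avoids $C$, and replacing $y_m$ by $z_m$ in it gives a cheaper clique. So every tight clique is a cheapest $r$-clique of $P_0$ or of $P_1$. Within each $P_j$, all cheapest $r$-cliques have the same multiset of costs.

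Suppose that a function $g$ vanishes on light vertices and sums to zero on every tight clique. Then $c\pm\varepsilon g$ are covers for small $\varepsilon>0$, so $g=0$ by Lemma 3.1(3). Apply this to functions $g(v)$ that depend only on $c(v)$. It follows that $c$ takes at most two positive values, and only one if $P_0$ contains no $r$-clique or $\ell=0$.

**Claim 4.5.** *If $\ell\ge1$, then $P_0$ consists of exactly $r-1$ vertices, all loopless.*

*Proof of Claim 4.5.* Fix $b\in C$. By (1), a witness for $(z_1,b)$ lies in $\mathcal Y\cup\{y_2,\dots,y_\ell\}$. Replacing each $y_m$ by $z_m$ and adding $z_1$ gives an $(r-1)$-clique in $P_0$. It remains to show that $P_0$ has no $r$-clique.

Suppose that it has one, and let $u$ be the looped vertex given by Lemma 4.2. As $c$ has at most two positive values, all vertices of $\mathcal X$ have the same cost $c(b)<c(u)$.

If $P_1\cap\{c\le c(b)\}$ has no $r$-clique, then $\mathcal X$ is loopless and every tight clique contains all of $\mathcal X$ or none of it. Since $|\mathcal X|\ge2$, we can take $g=\mathbf 1_b-\mathbf 1_{b'}$ above, with $b'\in\mathcal X\setminus\{b\}$. This is a contradiction.

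So $P_1\cap\{c\le c(b)\}$ has an $r$-clique. Since $N(b)\subseteq P_1$, adding a loop at $b$ preserves the cover. By (2), $b$ is looped. Choose $\alpha\in(0,1)$ so that $\xi:=\delta_b-\alpha\delta_{z_1}-(1-\alpha)\delta_u$ satisfies $\int c\,d\xi=0$. Then
$$Q(\xi)=\alpha\psi(b)+\alpha(1-\alpha)\psi(z_1)>0,$$
a contradiction. ∎

Consequently, no $r$-clique meets $\mathcal Z$, and the vertices of $\mathcal Z$ are light. The cover has a single positive value. A tight clique exists, since otherwise $c$ could be scaled down. So this value is $1/i$ for some $i\in[r]$, and $P_1$ has exactly $r-i$ light vertices. These are loopless and lie in $\mathcal Y$.

If $\ell=0$, then all heavy vertices are looped by (2). If $\ell\ge1$, then all vertices of $C$ are looped by (2), and $i\ge2$ by Claim 4.5. In both cases we merge the looped vertices into one vertex $x$.

For a light vertex $t\in\mathcal Y$, giving cost $1/(i+1)$ to $t$ and to all heavy vertices defines another cover. Its size exceeds $\theta$ by Lemma 3.1(3). Since the heavy vertices have total weight $i\theta$, the weight of $t$ exceeds $\theta$. Similarly, for a loopless heavy vertex $v$, giving cost $1/(i-1)$ to the other heavy vertices defines a cover. So the weight of $v$ is less than $\theta$. This proves statements (1) and (2) of Proposition 4.1.

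By Lemma 3.1(2), only the strictness in statement (3) remains. Suppose that $\gamma(A)=\kappa/i$ with $\kappa\ge2$, and that $D(A)=\mu+\lambda\gamma(A)$. Then $A$ contains an $(r-1)$-clique with more than $r-i$ light vertices. This clique meets $\mathcal Z$. By Claim 4.5, it consists of all of $\mathcal Y$ and one of $z_m,y_m$ for each $m$.

It follows that $\kappa=1+|A\cap\mathcal Z|$, and that adding heavy vertices to $A$ does not change $\gamma(A)$. As $D$ is strictly increasing, $A$ already contains all heavy vertices.

Add a looped new point with neighborhood $A$ and cost $\kappa/i$. This is allowed. Indeed, an $r$-clique using it $m\ge1$ times has at most $r-i+\kappa-1$ light vertices, so its cost is at least
$$\frac{m\kappa+(i-m-\kappa+1)}{i}=1+\frac{(m-1)(\kappa-1)}i\ge1.$$
Take $z\in A\cap\mathcal Z$ and $\xi:=\delta_*+(\kappa-1)\delta_z-\kappa\delta_x$. Then $\int c\,d\xi=0$ and
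$$Q(\xi)=(\kappa-1)\big(\psi(z)+\kappa\psi(x)\big)>0,$$
contradicting Lemma 3.1(4). ∎

### 4.3 Proof of Proposition 4.1

*Proof of Proposition 4.1.* We consider three cases.

**Case 1**: $0<\theta<1/r$.

By Lemma 4.3, it suffices to show that $W$ is reduced. Independently choose a uniformly random point from each class, and replace the class by an independent set of copies of that point. Call the result $W^*$.

Almost surely, $c$ is a cover of $W^*$, and $W^*$ has the same classes as $W$. Conditionally on a chosen point, its expected degree in $W^*$ is its degree in $W$. The same holds for points outside the classes. Jensen's inequality gives $\mathbb E\,\Phi(W^*)\ge\Phi(W)$. Thus $W^*$ is almost surely optimal and reduced. By Lemma 4.3, $c$ takes exactly two values.

Return to $W$. Let $I$ be a class, and let $L$ be the set of points whose cost differs from that of $I$. The form $Q$ is negative semidefinite on $\{g\omega\colon\int g=\int cg=0\}$. It vanishes when $g$ is supported on $I$. Therefore
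$$\iint(\psi(u)+\psi(v))W(u,v)g(u)g'(v)\,d\omega(u)\,d\omega(v)=0$$
for all bounded functions $g$ on $I$ and $g'$ on $L$ of mean zero.

This means that $(\psi(u)+\psi(v))W(u,v)=\alpha(u)+\beta(v)$ on $I\times L$, for some functions $\alpha,\beta$. So the sets $N(u)\cap L=\{\beta>-\alpha(u)\}$, for $u\in I$, are nested. Outside $L$, the neighborhoods of these points agree. Since $D$ is constant on $I$, they agree everywhere. Thus $W$ is reduced.

**Case 2**: $\theta=0$.

Here $c=0$ and $W$ is $K_r$-free. By (3), $D(v)$ equals a constant $\mu$. The proof of Lemma 3.2(2) then shows that almost every $M(b)$ is independent. So $W$ is complete multipartite, and it has exactly $r-1$ parts by (2). Take $i:=1$ and $\lambda:=D(\Omega)-\mu>0$. Every proper subset of $V(R)$ lies in a neighborhood, so statement (3) holds.

**Case 3**: $\theta=1/r$.

Here $W$ is complete, so $R$ is one looped vertex of cost $1/r$. Take $i:=r$, $\mu:=0$ and $\lambda:=rD(\Omega)$. ∎

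## 5 Local estimation III: graphs with a barrier

The next result holds for all $n$. The corresponding problem for the number of edges, with $i=r$, was solved by Allen–Böttcher–Hladký–Piguet [1].

**Proposition 5.1.** *Let $i\in[r]$ and $n\ge r(k+1)$. Let $g\colon\{0,\dots,n\}\to\mathbb R$ be strictly increasing and strictly convex. Suppose that $G$ maximizes $\sum_vg(d_G(v))$ among $n$-vertex graphs with an $i$-barrier $S$ of size $i(k+1)-1$. Then $G$ is a subgraph of a member of $\mathcal E(n,k,r)$. For at least one maximizer, this member can be taken simple.*

*Proof of Proposition 5.1.* Put two vertices in the same **block** if they have the same neighborhood and lie on the same side of $S$. The blocks form a loopless pattern $R$. It has a cover giving cost $1/i$ to the blocks in $S$ and $0$ to the others.

Let $\xi\colon V(R)\to\{0,\pm1\}$ sum to zero on the light blocks and on the heavy blocks. Suppose that $\xi(N(v))=0$ whenever $\xi(v)\ne0$. Changing the block sizes by $\xi$ or by $-\xi$ gives two graphs with an $i$-barrier of the same size. The average of their objective values, minus that of $G$, is
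$$\sum_{v\in V(R)}|v|\left(\frac{g(d_v+\xi(N(v)))+g(d_v-\xi(N(v)))}2-g(d_v)\right),$$
where $d_v$ is the common degree in the block $v$. Strict convexity therefore gives
$$\xi(N(v))=0\quad\text{for every }v\in V(R).\tag{6}$$

Apply (6) to $\delta_u-\delta_v$ for non-adjacent blocks of equal cost. It shows that they have the same neighborhood, which is impossible for distinct blocks. So $R$ is ordered, $\mathcal Z$ is light and $\mathcal X$ is heavy. Since no edge can be added to $G$, every pair $(z,b)$ with $b\in F(z)$ has a witness.

For distinct $z,z'\in\mathcal Z$, Lemma 2.3(1) provides $b\in F(z)\setminus F(z')$ and $b'\in F(z')\setminus F(z)$. Applying (6) to $\xi=\delta_z-\delta_b-\delta_{z'}+\delta_{b'}$ shows that $F(z)\setminus F(z')=\{b\}$. So Lemma 2.3(2) applies.

By (6), the objective is affine along this last direction, and hence constant. We may move along it until a block disappears. So a maximizer with the fewest blocks has $\ell:=|\mathcal Z|\le1$.

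Every $(r-1)$-partite graph is contained in a member of $\mathcal E_1(n,k,r)$. We may therefore assume that $G$ is not $(r-1)$-partite.

**Case 1**: $\ell=0$ or $C=\emptyset$.

Then $G$ is complete multipartite with at least $r$ parts. At most $r-i$ parts contain light vertices. So $G$ is contained in a simple member of $\mathcal E_i(n,k,r)$ with $X=S$.

**Case 2**: $\ell\ge1$ and $C\ne\emptyset$.

For $b\in C$, a witness for $(z_1,b)$ has at most $i-2$ heavy blocks. By (1), $\mathcal Y$ has at least $r-i$ light blocks, and $|\mathcal Y|+\ell\ge r-1$. As $P_0$ has more than $r-i$ light blocks, it has fewer than $r$ blocks. So $|\mathcal Y|+\ell=r-1$.

If $\mathcal Y$ had more than $r-i$ light blocks, then $|P_1|\le r-1$ as well. This would force $\ell=|C|=1$, and $G$ would be $(r-1)$-partite. Thus $\mathcal Y$ has exactly $r-i$ light blocks.

Take these as $T_1,\dots,T_{r-i}$, and take the union of $C$ as $X$. The heavy blocks of $\mathcal Y$ and the sets $z_m\cup y_m$ serve as the other $i-1$ parts. This places $G$ inside a member of $\mathcal E_i(n,k,r)$, which is simple if $\ell=1$. ∎

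## 6 Global estimation

### 6.1 Finding a barrier

*Proof of Theorem 1.3(1).* Suppose that there is a sequence of counterexamples $G$ with $n\to\infty$. Passing to a subsequence, assume that $k/n\to\theta$ and $G\to W$.

We first check that $W$ is $\theta$-optimal. By Theorem 2.2, it has a cover of size at most $\theta$. Let $W'$ be another graphon with such a cover. For fixed $\eta>0$, take a $W'$-random graph on $\lfloor(1-\eta)n\rfloor$ vertices and add isolated vertices to reach order $n$. Its $K_r$-matching number is at most the total cost of the sampled points. With high probability this is at most $k$; for $\theta=0$ it is zero. Extremality of $G$ gives $\Phi(W)\ge\Phi(W')-O(\eta)$, as required.

Let $R,c,i,\mu,\lambda$ be given by Proposition 4.1. Let $(V_a)_{a\in V(R)}$ be the parts of a blow-up of $R$ that differs from $G$ in $o(n^2)$ pairs. All but $o(n)$ vertices are **typical**, meaning that their neighborhoods in the two graphs differ, uniformly, in $o(n)$ vertices. A typical vertex is called heavy or light according to its part.

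For $N\subseteq V(G)$ and $v\in V(G)$, define
$$D_G(N):=\varphi\Big(\frac{|N|}n\Big)+\frac1n\sum_{u\in N}\varphi'\Big(\frac{d_G(u)}n\Big),\qquad w(v):=\frac{D_G(N_G(v))-\mu}\lambda.$$
A typical vertex $v\in V_a$ has $w(v)=c(a)+o(1)$.

Suppose that $\widetilde G$ differs from $G$ only in pairs meeting a set $B$ of $o(n)$ vertices. Degrees outside $B$ change by at most $|B|$. Admissibility and uniform continuity of $\varphi'$ therefore give
$$f(\widetilde G)-f(G)=\sum_{v\in B}\Big(D_G(N_{\widetilde G}(v))-D_G(N_G(v))\Big)+o(|B|).\tag{7}$$

**Claim 6.1.** *There is $\eta>0$ such that the following holds for large $n$. If $U$ is a set of at least $(1-\eta)n$ typical vertices, of which $h$ are heavy, then $\nu(K_r,G[U])\ge\lfloor h/i\rfloor$.*

*Proof of Claim 6.1.* If $\theta=0$, then $h=0$. Otherwise, $(i\theta-\eta-o(1))n\le h\le(i\theta+o(1))n$. By Proposition 4.1(1), for small $\eta$ every heavy vertex of $U$ has fewer than $\lfloor h/i\rfloor$ heavy non-neighbors. Theorem 2.1 gives $\lfloor h/i\rfloor\le(\theta+o(1))n$ disjoint copies of $K_i$ on heavy vertices.

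Extend these copies greedily, using one vertex from each of the $r-i$ parts in Proposition 4.1(2). This is possible for small $\eta$, since those parts have weight greater than $\theta$ and all vertices used are typical. ∎

Fix a sufficiently small $\varepsilon>0$. A vertex $v$ is **bad** if $w(v)<-\varepsilon$. A copy $K$ of $K_r$ is **bad** if $\sum_{v\in K}w(v)<1-\varepsilon$. Take a maximal disjoint family of bad vertices and bad copies. Suppose that it has $s$ vertices and $t$ copies, and let $B$ be its union.

**Claim 6.2.** $|B|=o(n)$.

*Proof of Claim 6.2.* Only $o(n)$ members of the family contain an atypical vertex. Every other member is a copy of $K_r$ with at most $i-1$ heavy vertices. Suppose that, along a subsequence, there are at least $\beta n$ such copies for a fixed $0<\beta<\eta/(2r)$. Remove $\lfloor\beta n\rfloor$ of them and apply Claim 6.1. We obtain
$$\nu(K_r,G)\ge\beta n+\frac{i\theta-(i-1)\beta}{i}\,n-o(n)>k,$$
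a contradiction. ∎

Let $G':=G-B$. It contains no bad vertex and no bad copy, and $\nu(K_r,G')\le k-t$.

**Claim 6.3.** *$G'$ has an $i$-barrier $S$ with $|S|\le i(k-t+1)-1$.*

*Proof of Claim 6.3.* For $v\in V(G')$, let $A_v$ be the set of $a\in V(R)$ such that $v$ has at least $\varepsilon n$ neighbors in $V_a$. Then $D_G(N_G(v))\le D(A_v)+O(\varepsilon)$.

Suppose that $\gamma(A_v)>0$. Then $A_v$ contains an $(r-1)$-clique of cost $1-\gamma(A_v)$. We can greedily embed this clique in $N_{G'}(v)$, using typical vertices and avoiding any prescribed $o(n)$ vertices. The resulting copy of $K_r$ is not bad, so $w(v)\ge\gamma(A_v)-2\varepsilon$. This also holds if $\gamma(A_v)=0$, since $v$ is not bad. Thus
$$\gamma(A_v)-2\varepsilon\le w(v)\le\frac{D(A_v)-\mu}\lambda+O(\varepsilon)\le\gamma(A_v)+O(\varepsilon).\tag{8}$$

There are finitely many subsets of $V(R)$, and $\gamma$ takes values that are multiples of $1/i$. For small $\varepsilon$, the strict inequality in Proposition 4.1(3) therefore forces $\gamma(A_v)\in\{0,1/i\}$.

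Let $S:=\{v\in V(G')\colon\gamma(A_v)=1/i\}$. By (8), a copy of $K_r$ with fewer than $i$ vertices in $S$ would be bad. So $S$ is an $i$-barrier in $G'$. Also by (8), a typical vertex of $G'$ lies in $S$ exactly when it is heavy.

Use the greedy embedding above to cover the $o(n)$ atypical vertices of $S$ by disjoint copies of $K_r$. Each copy has exactly $i$ vertices in $S$. Applying Claim 6.1 to the remaining typical vertices gives $\lfloor|S|/i\rfloor\le\nu(K_r,G')\le k-t$. ∎

We now form $\widetilde G$ from $G'$ by adding the $s+rt$ vertices of $B$ back as an independent set.

- Give $it$ of them the neighborhood in $G'$ of a typical heavy vertex, and add them to $S$. If $\theta=0$, so that $i=1$, join them to all of $G'$ instead.
- Give the others the neighborhood in $G'$ of a typical light vertex. If $\theta=1/r$, leave them isolated instead.

The enlarged set $S$ is an $i$-barrier in $\widetilde G$ of size at most $i(k+1)-1$. So $\nu(K_r,\widetilde G)\le k$.

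The values of $D_G$ on the new neighborhoods sum to $\mu|B|+\lambda t+o(|B|)$. For $\theta\in\{0,1/r\}$ this uses the choices of $\mu,\lambda$ in Section 4.3. On the old neighborhoods, the values sum to at most $\mu|B|+\lambda t-\lambda\varepsilon(s+t)$. By (7),
$$f(\widetilde G)-f(G)\ge(\lambda\varepsilon-o(1))(s+t).$$
Since $G$ is extremal, $s=t=0$. Thus $S$ is an $i$-barrier in $G$, and we may enlarge it to size exactly $i(k+1)-1$. This contradicts the choice of $G$. ∎

### 6.2 Proofs of the main results

*Proof of Theorem 1.3(2) and (3).* By part (1), $G$ has an $i$-barrier of size $i(k+1)-1$. Apply Proposition 5.1 with $g(d)=f_n(d)+\varepsilon d^2$ and let $\varepsilon\to0$. This gives a simple member $E$ with $f(E)\ge f(G)$. Equality holds because $\nu(K_r,E)\le k$.

If $f_n$ is strictly increasing and strictly convex, then Proposition 5.1 applies to $G$ itself with $g=f_n$. So $G$ is contained in a member of $\mathcal E(n,k,r)$, and equals it by extremality. ∎

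*Proof of Corollary 1.4.* Consider a simple member of $\mathcal E_i(n,k,r)$ with relative part sizes $x,z,y_m,t_m$. Its complement has $\rho n^2/2+O(n)$ edges, where
$$\rho=z^2+2zx+\sum_m y_m^2+\sum_m t_m^2.$$
Up to an error of $O(n)$ edges, we may minimize $\rho$ over nonnegative reals with $x+\sum y_m=i\theta$ and $z+\sum t_m=1-i\theta$. Here $z=0$ when $i=1$.

If $z=0$, then $i<r$ and the minimum is $(1-i\theta)^2/(r-i)$. If $x=0$, then $\rho\ge1/(r-1)$, which is no better than $i=1$. At a minimum with $x,z>0$, differentiation gives $y_m=z$ and $t_m=x+z$ for all $m$. There are four possibilities.

- If $i=r$, then $z=\zeta$, $x=1-(r-1)\zeta$, and $\rho=2\zeta-(r-1)\zeta^2$.
- If $i=2$, then $x=2\theta$, $x+z=1/(r-1)$, and $\rho=1/(r-1)-4\theta^2$.
- If $i=3<r$, then $z=1-3(r-2)\theta$ and $\rho=(1-x^2)/(r-1)\ge1/(r-1)-3\theta^2$. Since $z>0$ and $r\ge4$, we have $2\theta\le1/(r-1)$. So the preceding construction is available and is at least as good.
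- If $4\le i<r$, keep $y_m=z$ and keep the $t_m$ equal. Then $\rho=2i\theta z+(3-i)z^2+(1-i\theta-z)^2/(r-i)$ is concave in $z$. It has an interior minimum, so it is constant, and we may take $z=0$.

Each value in the statement is attained in its stated range by the sizes above. ∎

## 7 Concluding remarks

• The assumption $p\ge1$ in Theorem 1.2 cannot be dropped. Let $r=2$, $0<p<1$ and $k=\theta n$, with $\theta<1/2$ close to $1/2$. The best member of $\mathcal E(n,k,2)$ is $K_{2k+1}$ together with isolated vertices, for which $e_p/n^{p+1}\to(2\theta)^{p+1}$. Now take $\delta n$ vertices of full degree, a clique on $2(k-\delta n)+1$ further vertices, and no other edges. The matching number is still at most $k$. The limit becomes at least $(2\theta)^{p+1}+(1-2\theta)\delta^p-O(\delta)$, which is larger for small $\delta$.

• Every continuous nondecreasing convex function $\varphi$ on $[0,1]$ is a uniform limit of smooth, strictly increasing convex functions. So for every such $\varphi$, some simple member of $\mathcal E(n,k,r)$ maximizes $\sum_v\varphi(d_G(v)/n)$ up to $o(n)$.

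• Our proof uses compactness and gives no explicit value of $n_0$. We do not know whether Theorem 1.3(2) holds for all $n$ and all nondecreasing convex functions. By Proposition 5.1, it would suffice to find one extremal graph with an $i$-barrier of size $i(k+1)-1$.

## References

[1] P. Allen, J. Böttcher, J. Hladký, D. Piguet, An extension of Turán's theorem, uniqueness and stability, *Electron. J. Combin.* 21 (2014).

[2] P. Allen, J. Böttcher, J. Hladký, D. Piguet, A density Corrádi–Hajnal theorem, *Canad. J. Math.* 67 (2015).

[3] J. Akiyama, P. Frankl, On the size of graphs with complete-factors, *J. Graph Theory* 9 (1985).

[4] B. Bollobás, V. Nikiforov, Degree powers in graphs with forbidden subgraphs, *Electron. J. Combin.* 11 (2004).

[5] Y. Caro, R. Yuster, A Turán type problem concerning the powers of the degrees of a graph, *Electron. J. Combin.* 7 (2000).

[6] N. Chen, X. Liu, L. Sun, G. Wang, Tiling $H$ in dense graphs, arXiv:2501.11450.

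[7] P. Erdős, On the graph theorem of Turán, *Mat. Lapok* 21 (1970).

[8] P. Erdős, T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959).

[9] C. Grosu, J. Hladký, The extremal function for partial bipartite tilings, *European J. Combin.* 33 (2012).

[10] A. Hajnal, E. Szemerédi, Proof of a conjecture of P. Erdős, in *Combinatorial Theory and its Applications II*, North-Holland, 1970.

[11] J. Hladký, P. Hu, D. Piguet, Komlós's tiling theorem via graphon covers, *J. Graph Theory* 90 (2019); arXiv:1607.08415.

[12] J. Hladký, P. Hu, D. Piguet, Tilings in graphons, *European J. Combin.* 93 (2021); arXiv:1606.03113.

[13] J. Hou, C. Hu, X. Liu, Y. Zhang, Density Hajnal–Szemerédi theorem for cliques of size four, arXiv:2501.00801.

[14] A. Kostochka, D. Peng, Z. Xiang, L. Zhang, Turán number of three disjoint cliques of arbitrary sizes, arXiv:2610.38430.

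[15] L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.

[16] J. W. Moon, On independent complete subgraphs in a graph, *Canad. J. Math.* 20 (1968).

[17] M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968.

[18] J. Wang, The shifting method and generalized Turán number of matchings, *European J. Combin.* 85 (2020).

[19] A. A. Zykov, On some properties of linear complexes, *Mat. Sbornik* 24 (1949).
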